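\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\mathbb{K}}
\newcommand{\clean}{_{\textnormal{clean}}}

\begin{document}

\title[One cycle of singularities]{One cycle of singularities for all positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauser and Perlega showed that the residual order of a purely inseparable hypersurface singularity can tend to infinity under point blowups. We give a shorter proof, in which only two Laurent monomials have to be followed through the blowups. A single cycle serves for every characteristic $p$ and every order $p^e\neq4$ with $e\geq2$. This includes the order $p^3$ of the original examples, and shows that Moh's stability claim already fails in order $p^2$ when $p$ is odd.
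\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q=p^e$ and $k=q/p$. Over a field of characteristic $p$, consider the surface
\[z^q+x^{2q-k}y^k=0,\]
and regard $xy=0$ as exceptional. Blow up the origin and move to the point $y=1$ of the $x$-chart. The equation becomes
\[z^q+x^q(1+y)^k=(z+x)^q+x^qy^k=0.\]
The factor $y^k$ has come back, but $y=0$ is no longer an exceptional component. The \emph{residual order}, which is the order of what remains after $q$-th powers and exceptional factors have been removed, has jumped from $0$ to $k$.

In characteristic zero the corresponding number does not increase under permissible blowups as long as the order of the singularity stays constant, and the inductive proof of resolution depends on this fact \cite{EH}. In characteristic $p$, Moh \cite{Moh} proved that a single jump is at most $p^{e-1}$. The points where jumps occur are described in \cite{Ha, HP_Characterizing}. Moh also claimed that the same bound holds for the total increase along any sequence of permissible blowups with constant order. Hauser and Perlega \cite{HP} refuted this for $e=3$ and every $p$. They constructed \emph{cycles}: sequences of point blowups after which the equation has its original shape and a larger residual order. We prove their result in the following form.

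\begin{theorem}
Let $\K$ be an algebraically closed field of characteristic $p>0$. Let $q=p^e$ with $e\geq2$ and $q\neq4$, and set $k=q/p$. The hypersurface defined in $\K[[z,x,y,v,w]]$ by
\[f=z^q+x^{q-k}y^k\,(w^{2q}+x^{2q+1})\]
admits an infinite sequence of point blowups along which all strict transforms have order $q$ and their residual orders tend to infinity. The sequence is a succession of cycles, each of which restores the shape of the equation with shifted exponents.
\end{theorem}

The plan of the construction is due to Hauser and Perlega. Two monomials compete for the lowest order, a jump as above occurs once per cycle, and repeated blowups in the chart of an auxiliary variable rebuild the exponents. For $q=8$, steps (1)--(3) of our cycle are essentially steps (7), (1), (2) of their first example.

The proof in \cite{HP} uses one example for $p=2$ and another for odd $p$. In both, one has to follow the exceptional multiplicities modulo $p^3$, respect divisibility conditions on the exponents, and keep a remainder series small enough not to disturb the next jump. We avoid all of this by writing the equation as
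\[z^q+C^q\,T^k(1+UR),\]
with Laurent monomials $T$ and $R$, a unit $U$, and a Laurent monomial times a unit $C$. The blowups are chosen to preserve this form exactly. Then $C$ and $U$ never have to be computed, and the proof reduces to a table for $T$ and $R$ that is valid for all $p$. No result from the literature is needed.

The construction also saves one variable for $p=2$, and it covers $e=2$ for odd $p$, a case that to our knowledge had remained open. It says nothing about $q=4$. As in \cite{HP}, larger centers would have been permissible, so the example is no obstruction to the existence of resolutions.

\section{Setting}

\noindent We use the definitions of \cite{HP}. Fix $\K$, $q$ and $k$ as in the theorem. The assumptions on $q$ mean that
\[p\mid k\qquad\text{and}\qquad k\geq3.\]
Let $S=\K[[x,y,v,w]]$. The word \emph{variable} will refer to $x,y,v,w$ only. We consider equations $f=z^q+F$ with $F\in S$ and $\ord F\geq q$, together with an exceptional divisor $E$, which is a union of hyperplanes defined by variables.

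Let $F\clean$ be obtained from $F$ by deleting all terms that are $q$-th powers. This \emph{cleaning} amounts to a change of coordinate $z\mapsto z+g$ with $g\in S$. Divide $F\clean$ by its largest monomial factor in the variables defining $E$. The order of the quotient is the \emph{residual order} of $f$.

All our blowups have the closed point as center, which is always permissible. A point on the blowup is specified by a variable $t$, the \emph{chart}, and a set of \emph{translated} variables different from $t$. The associated substitution is
\[\pi(z)=tz,\qquad \pi(t)=t,\qquad
\pi(s)=\begin{cases}t(s+1)&\text{if $s$ is translated,}\\ ts&\text{for the other variables $s\neq t$.}\end{cases}\]
We indicate a translation by $s\mapsto s+1$. The strict transform of $f$ is
\[f'=z^q+F',\qquad F'=t^{-q}\pi(F)\in S,\]
and it has order $q$ if $\ord F'\geq q$. The new exceptional divisor consists of $t=0$ and of the components of $E$ whose variables were not translated.

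Adding $g^q$ to $F$ adds $(\pi(g)/t)^q$ to $F'$. It therefore makes no difference when we clean, and we may carry $q$-th powers along until a residual order is to be read off.

\section{Behaviour of the equation under blowup}

\noindent A \emph{Laurent monomial} is a product of integer powers of the variables, and its degree is the sum of its exponents. Write a Laurent monomial as $R=R_+/R_-$ with coprime monomials $R_+$ and $R_-$, and set
\[h(R)=\min(\deg R_+,\ \deg R_-).\]
For Laurent monomials $T$ and $R$, we say that $F\in S$ has \emph{type} $(T,R)$ if
\[F=C^q\,T^k(1+UR),\]
where $U$ is a unit of $S$ and $C$ is a Laurent monomial times a unit of $S$. Since $pk=q$, we may multiply $T$ by the $p$-th power of any Laurent monomial and compensate in $C$. The type is \emph{good} if $h(R)>q$ and neither $T$ nor $R$ is a $p$-th power.

\begin{lemma}\label{order}
Let $F\in S$ have good type $(T,R)$. Then $F$ and $C^qT^k$ are power series of order $>q$, and the residual order of $z^q+F$ is at least $h(R)$, for any $E$.
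\end{lemma}

\begin{proof}
Write $F=M(AR_-+BR_+)$ with a Laurent monomial $M$ and units $A,B$, where $C^qT^k=AMR_-$. Neither of $R_-$ and $R_+$ divides the other, so both $MR_-$ and $MR_+$ occur in $F$. Hence they have non-negative exponents, and so does their greatest common divisor $M$. Every term of $F$ is a multiple of one of them. This gives the first assertion.

Up to the $q$-th power of a Laurent monomial, $MR_-$ equals $T^k$ and $MR_+$ equals $T^kR$. The first is not a $q$-th power because $T$ is not a $p$-th power. The second is not even a $p$-th power, because $T^k$ is one and $R$ is not. So both survive cleaning. Thus $M$ is the largest monomial factor of $F\clean$, and $F\clean/M$ has order $h(R)$. The residual order is $h(R)$ plus the degree of the non-exceptional part of $M$.
\end{proof}

Consider now a blowup in the $t$-chart. For a Laurent monomial $L$, define $L'$ by the rule
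\begin{center}
\emph{replace the exponent of $t$ by $\deg L$, and delete the translated variables.}
\end{center}
Then $\pi(L)$ is $L'$ times a unit, and $\pi(L)=L'$ if no translated variable occurs in $L$.

\begin{lemma}\label{rules}
Let $F\in S$ have good type $(T,R)$.
\begin{enumerate}
\item[(a)] If no translated variable occurs in $T$, then $F'$ has type $(T',R')$.
\item[(b)] If $T=y/x$, the chart is $x$, and $y$ is among the translated variables, then, after a change of the coordinate $z$, the series $F'$ has type $(y,\,R'/y^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F'=C_1^q\,\pi(T)^k(1+U_1R')$, where $U_1$ is a unit and $C_1=\pi(C)/t$ is a Laurent monomial times a unit. This proves (a). In case (b) we have $\pi(T)=1+y$ and $(1+y)^k=1+y^k$, so that
\[F'=C_1^q+C_1^q\,y^k\Bigl(1+U_1(1+y)^k\,\frac{R'}{y^k}\Bigr).\]
By Lemma \ref{order}, $C_1^q(1+y)^k=x^{-q}\pi(C^qT^k)$ lies in $xS$, and hence so does $C_1$. Taking $z+C_1$ as the new coordinate removes the summand $C_1^q$.
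\end{proof}

\section{The cycle and the indefinite increase of the residual order}

\noindent Let $d>q$ be any integer and set $D=d+k$. Suppose that $F$ has type $(y/x,\ x^{d+1}/w^d)$. We apply the following point blowups. Each row shows the type after the $i$-th blowup of the respective step.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|c|l|l}
 & \text{blowups} & T & R & h(R)\\ \hline
(0) & \text{start} & y/x & x^{d+1}/w^d & d\\
(1) & pD-2\text{ times $v$-chart} & y/x & x^{d+1}v^i/w^d & d\\
(2) & \text{$x$-chart, } y\mapsto y+1,\ v\mapsto v+1 & y & x^{pD-1}/(y^kw^d) & D\\
(3) & p-1\text{ times $x$-chart} & x^iy & x^{(p-i)D-1}/(y^kw^d) & D,\text{ finally }D-1\\
(4) & D-2\text{ times $v$-chart,} & y/x & x^{D-1}/(y^kv^iw^d), & D-1\\[-1ex]
    & \text{the last time with }w\mapsto w+1 & & \text{finally }x^{D-1}/(y^kv^{D-2}) & \\
(5) & k\text{ times $y$-chart} & y^{1-i}/x & x^{D-1}/(y^{k-i}v^{D-2}) & D-1,\text{ finally }D-2
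\end{array}
\]

\medskip\noindent\emph{All these types are good.} Since $k\geq3$, we have $h(R)\geq d>q$ throughout. Each $T$ has an exponent $\pm1$. As long as $w$ occurs in $R$, a $p$-th power would require $p\mid d$ and hence $p\mid D$; but then the exponent of $x$ is $\pm1$ modulo $p$. Once $w$ has disappeared, $x$ and $v$ have the coprime exponents $D-1$ and $-(D-2)$.

\medskip\noindent\emph{Verification of the table.} Step (2) uses Lemma \ref{rules}(b), and every other blowup uses Lemma \ref{rules}(a). Note that a blowup in the $t$-chart without translation multiplies a Laurent monomial by $t^\delta$, where $\delta$ is its degree in the other three variables.

\begin{enumerate}
\item Each blowup fixes $T$ and multiplies $R$ by $v$. At the end, $\deg R=pD-1$.
\item Hence $R'=x^{pD-1}/w^d$, and Lemma \ref{rules}(b) divides this by $y^k$.
\item Each blowup multiplies $T$ by $x$ and $R$ by $x^{-D}$. We end with $R=x^{D-1}/(y^kw^d)$ and $T=x^{p-1}y$, which we replace by $y/x$.
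\item Each blowup fixes $T$ and multiplies $R$ by $v^{-1}$. The last one also deletes $w$, which does not occur in $T$.
\item Each blowup multiplies $T$ by $y^{-1}$ and $R$ by $y$. We end with $R=x^{D-1}/v^{D-2}$ and $T=y^{1-k}/x$, which we replace by $y/x$, using $p\mid k$.
\end{enumerate}

\noindent After exchanging the names of $v$ and $w$, the final type is
\[(y/x,\ x^{d'+1}/w^{d'})\qquad\text{with}\qquad d'=D-2=d+k-2>d.\]
This is the starting type with $d$ replaced by $d'$, so the cycle can be repeated.

\begin{proof}[Proof of the theorem]
The series
\[x^{q-k}y^k(w^{2q}+x^{2q+1})=(xw^2)^q\,(y/x)^k\,\bigl(1+x^{2q+1}/w^{2q}\bigr)\]
has the starting type with $d=2q$. Run through the cycle again and again. By Lemma \ref{order}, every strict transform has order $q$. By the same lemma, once $j$ cycles are complete, all further residual orders are at least $2q+j(k-2)$, whatever the initial divisor $E$ was. Since $k\geq3$, they tend to infinity.
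\end{proof}

If we start with $E=V(xy)$, the last column of the table gives the residual order exactly. Indeed, the monomial $M$ in the proof of Lemma \ref{order} then involves only exceptional variables at every stage: the chart variable becomes exceptional, a translated variable disappears from the second monomial $MR_+$, and the other variables keep their exponents in both monomials.

The balance of one cycle is thus as follows. Step (2) gains $k$. Step (3) gives up $1$ to reach $\deg R=-1$, which allows step (4) to build up any desired exponent in the denominator of $R$. Step (5) gives up another $1$ to reach $\deg R=+1$, which allows the next step (1) to do the same in the numerator. The net gain is $k-2$, and this is why the argument leaves out $q=4$.

\end{document}
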